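\documentclass[12pt,reqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\inv}{^{-1}}
\newcommand{\hdim}{\mathrm{Hdim}}
\newcommand{\pdim}{\mathrm{Pdim}}
\newcommand{\FN}{F_N}
\newcommand{\barCVN}{\overline{\mathrm{CV}}_N}
\newcommand{\barcvn}{\overline{\mathrm{cv}}_N}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CQ}{{\mathcal Q}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\newtheorem*{thmrange}{Theorem~\ref{thm:range}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Fractal trees without self-similarity,\\ and the optimal bounds on their dimension}
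\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coulbois computed the Hausdorff dimension of the limit set of the
repelling tree of a fully irreducible outer automorphism of $\FN$. We
extend his formula to a class of trees, called tempered, which need
not be self-similar and which includes the limits of random walks on
$\Out(\FN)$. For $N\geq3$ the resulting dimensions fill exactly the
interval $[\frac1{2N-2},2N-2]$, and those of repelling trees are dense
in it. The bounds come from a sharp inequality between the norms of an
automorphism and of its inverse, which shows that the optimal
Handel--Mosher constant is $2N-2$. Outside the tempered class the
dimension can be infinite.
\end{abstract}

\tableofcontents

\newpage

We fix $N\geq2$ and a basis $\CA=\{a_1,\dots,a_N\}$ of the free group
$\FN$.

Let $T$ be an $\R$-tree with dense orbits in the boundary of Outer
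Space. Its dual lamination maps onto a subset $\Omega$ of the metric
completion $\overline T$, the limit set. Although $T$ has Hausdorff
dimension $1$, the limit set can be fractal. T.~Coulbois~\cite{cou}
proved that if $T=T_{\Phi\inv}$ is the repelling tree of a fully
irreducible outer automorphism $\Phi$, then
\[
\hdim(\Omega)=\frac{\ln\lambda_\Phi}{\ln\lambda_{\Phi\inv}},
\]
where $\lambda_\Phi$ denotes the expansion factor. His proof uses the
self-similarity of $T_{\Phi\inv}$, so it concerns countably many
trees, and it does not say which dimensions occur. In this article we
compute the dimension without self-similarity and we determine its
range.

\medskip

Write $\|g\|$ for the cyclically reduced length of $g\in\FN$, and
$\|\Phi\|=\sup_{g\neq1}\|\Phi(g)\|/\|g\|$. Let $T_\CA$ be the Cayley
tree. We replace the powers of one automorphism by an arbitrary
sequence $(\Phi_n)$ in $\Out(\FN)$. Roughly, $T$ is \emph{tempered
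along $(\Phi_n)$} if $\ln\|\Phi_n\inv\|$ tends to infinity without
large jumps, and no conjugacy class is very short in both of the
normalised trees $T\Phi_n$ and $T_\CA\Phi_n$. The definition is in
Section~\ref{sec:tempered}. We write $\pdim$ for packing dimension.

\begin{thmmain}
If $T$ is tempered along $(\Phi_n)$, its limit set satisfies
\[
\hdim(\Omega)=\liminf_{n\to\infty}\frac{\ln\|\Phi_n\|}{\ln\|\Phi_n\inv\|},
\qquad
\pdim(\Omega)=\limsup_{n\to\infty}\frac{\ln\|\Phi_n\|}{\ln\|\Phi_n\inv\|}.
\]
Both numbers belong to $[\frac1{2N-2},\,2N-2]$.
\end{thmmain}

Taking $\Phi_n=\Phi^n$ gives Coulbois's theorem for non-geometric
$\Phi$. (For geometric $\Phi$ the limit set is a countable union of
arcs and both sides of his formula equal $1$. As in \cite{cou}, we
leave this case aside.) Taking for $(\Phi_n)$ a random walk, we find
that the limit set of a random tree has dimension equal to the ratio
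of the two drifts of the walk (Theorem~\ref{thm:random}).

The bounds cannot be improved, even for the trees studied in \cite{cou}.

\begin{thmrange}
Let $N\geq3$ and $I_N=[\frac1{2N-2},\,2N-2]$. The Hausdorff dimensions
of the limit sets of the repelling trees of fully irreducible outer
automorphisms form a dense subset of $I_N$. Those of tempered trees
form the whole of $I_N$.
\end{thmrange}

Some hypothesis on $T$ is needed. For each $N\geq3$ we construct a
tree with dense orbits whose limit set and compact heart have
\emph{infinite} Hausdorff dimension (Theorem~\ref{thm:infinite}).

The number $2N-2$ comes from the inequality
\[
\|\Phi\inv\|\leq(2N)^{2N-1}\,\|\Phi\|^{2N-2}\qquad(\Phi\in\Out(\FN)),
\]
which we prove in Section~\ref{sec:aut} by counting spanning forests
in Whitehead graphs. Section~\ref{sec:trees} proves the dimension
formula, and Section~\ref{sec:examples} treats repelling, random and
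extremal trees.

\medskip

We close with the earlier work to which these results are related.

M.~Handel and L.~Mosher~\cite{hm} proved that the supremum $C_N$ of
$\ln\lambda_\Phi/\ln\lambda_{\Phi\inv}$ over fully irreducible $\Phi$
is finite. Y.~Algom-Kfir and M.~Bestvina~\cite{ab} gave another proof,
and S.~Dowdall, I.~Kapovich and C.~Leininger~\cite{dkl} showed that
$C_N$ is unbounded in $N$. Theorem~\ref{thm:range} gives $C_N=2N-2$
for $N\geq3$. M.~Ladra, P.~Silva and E.~Ventura~\cite{lsv} studied the
largest length of the inverse of an automorphism of length at most
$n$. For $N\geq3$ they obtained a lower bound of order $n^N$. For
outer automorphisms they obtained a lower bound of order $n^{N-1}$ and
a polynomial upper bound. They asked for the exact orders, and whether
the first is polynomially bounded. Theorem~\ref{thm:inverse} and
Proposition~\ref{prop:twists} show that the orders are $n^{2N-1}$ and
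$n^{2N-2}$.

For the lower bound on the dimension we follow \cite{cou} in pushing
a current forward to the limit set. The overlaps between pieces are
controlled there through singular points and their periodic codings.
We control them instead by an inequality of I.~Kapovich and
M.~Lustig~\cite{kl10} for pairs of transverse trees, which requires no
periodicity.

\section{Automorphisms and Whitehead Graphs}\label{sec:aut}

\subsection{Trees and norms}

Let $\barcvn$ be the space of non-trivial, minimal, very small actions
of $\FN$ on $\R$-trees $S$, with the topology given by the translation
lengths $\|g\|_S$. Its projectivisation $\barCVN$ is compact. For a
basis $\CB$ we denote by $T_\CB$ the Cayley tree, by $|g|_\CB$ the
word length and by $\|g\|_\CB$ the cyclically reduced length. The
subscript of a length is omitted when $\CB=\CA$. Throughout, $\Phi$
is the outer class of $\phi$, and it acts on trees on the right by
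$\|g\|_{S\Phi}=\|\phi(g)\|_S$. Put
\[
|S|=\sup_{g\neq1}\frac{\|g\|_S}{\|g\|},\qquad
\|\Phi\|=|T_\CA\Phi|\geq1,\qquad
|\phi|=\sum_{a\in\CA}|\phi(a)|.
\]
Then
\begin{equation}\label{eq:submult}
|S|/\|\Phi\inv\|\leq|S\Phi|\leq|S|\,\|\Phi\|.
\end{equation}
In particular $\lambda_\Phi=\lim\|\Phi^n\|^{1/n}$ exists. For fully
irreducible $\Phi$ it is the \textbf{expansion factor}~\cite{bh}.

The following lemma is standard.

\begin{lem}\label{lem:point}
There is a point $P\in S$ with $d(P,bP)\leq|S\Phi|$ for all
$b\in\phi(\CA)$.
\end{lem}
\begin{proof}
Let $r=|S\Phi|$. For $b,b'\in\phi(\CA)$ we have $\|b\|_S\leq r$ and
$\|bb'\|_S\leq2r$. The points moved at most $r$ by $b$ form the
$\frac12(r-\|b\|_S)$-neighbourhood of the axis or fixed set of $b$. If
the axes or fixed sets of $b$ and $b'$ are at distance $\Delta>0$,
then $\|bb'\|_S=\|b\|_S+\|b'\|_S+2\Delta$. Hence these neighbourhoods
meet pairwise. They are subtrees, so they have a common point.
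\end{proof}

Take $S=T_\CA$ and move $P$ to a nearest vertex. This shows that every
$\Phi$ has a \textbf{short} representative $\phi$, one such that
$|\phi(a)|\leq2\|\Phi\|$ for all $a\in\CA$. Thus
$\|\Phi\|\leq\min_{\phi\in\Phi}|\phi|\leq2N\|\Phi\|$.

\subsection{Spanning forests}

In this section graphs are finite, multiple edges are allowed and
loops are ignored. Let $\tau(W)$ be the number of spanning trees of
$W$, and let $W/U$ be the graph obtained by identifying the vertices
of a set $U$. Put
\[
R_W(x,y)=\tau(W/\{x,y\})\quad(x\neq y),\qquad R_W(x,x)=0.
\]
This is the number of spanning forests with two components that
separate $x$ from $y$.

By Kirchhoff's theorem, $\tau(W/U)$ is the determinant of the
Laplacian of $W$ with the rows and columns of $U$ removed. This matrix
is positive semi-definite. By the inequalities of Hadamard and Fischer
\cite[\S7.8]{hj}, its determinant is at most the product of the
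determinants of the diagonal blocks of any block decomposition. Hence
\begin{equation}\label{eq:hadamard}
R_W(x,y)\leq\prod_{z\neq x,y}\deg z,
\end{equation}
and, if the vertex set is $A\sqcup B\sqcup\{o\}$,
\begin{equation}\label{eq:fischer}
\tau(W)\leq\tau\bigl(W/(B\cup\{o\})\bigr)\;\tau\bigl(W/(A\cup\{o\})\bigr).
\end{equation}

\begin{lem}\label{lem:reroute}
Let $W'$ have vertex set $X\sqcup Y$, and let $v,\bar v\in Y$. Let $W$
be obtained by replacing each edge $\{x,y\}$ with $x\in X$ and
$y\in Y$ by the two edges $\{x,v\}$ and $\{\bar v,y\}$. Then
$R_{W'}\leq R_W$ on $X\times X$ and on $Y\times Y$, and for $x\in X$,
$y\in Y$,
\[
R_{W'}(x,\bar v)\leq R_W(x,v),\qquad R_W(x,y)=R_W(x,v)+R_W(v,y).
\]
\end{lem}
\begin{proof}
Let $W_X=W'/Y$, with the new vertex named $v$. Let
$W_Y=W'/(X\cup\{\bar v\})$, with the new vertex named $\bar v$. Then
$W$ consists of $W_X$ and $W_Y$ glued at $v$, and $\tau$ is
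multiplicative under gluing at one vertex.

Let $p\neq q$ lie both in $X\cup\{\bar v\}$, or both in $Y$. Apply
\eqref{eq:fischer} to $W'/\{p,q\}$, where $o$ is the image of $\bar v$
and $A,B$ are the images of $X,Y$ with $o$ removed. In the first case
the right-hand side is $\tau(W_X/\{p,q\})\,\tau(W_Y)$, with $\bar v$
read as $v$ in $W_X$. In the second case it is
$\tau(W_X)\,\tau(W_Y/\{p,q\})$. This proves the inequalities.

Every path from $X$ to $Y$ in $W$ contains $v$. So a spanning forest
with two components separates $x$ from $y$ if and only if it separates
$x$ from $v$ or $v$ from $y$, and it cannot do both.
\end{proof}

\subsection{Whitehead graphs}

Let $\CB$ be a basis and let $n(\CB)=\sum_{a\in\CA}|a|_\CB$. The
\textbf{Whitehead graph} $W(\CB)$ has vertex set
$V=\CB^{\pm1}\sqcup\{*\}$. Each $a\in\CA$, written as a reduced word
$z_1\cdots z_k$ in $\CB^{\pm1}$, contributes the edges
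\[
\{*,z_1\},\ \{z_1\inv,z_2\},\ \dots,\ \{z_{k-1}\inv,z_k\},\ \{z_k\inv,*\}.
\]
The vertex $*$ has degree $2N$. The other vertices have degree at most
$n(\CB)$.

The induction below runs along Whitehead's cut-vertex
reduction~\cite{whi}. We obtain the cut vertex from the last Stallings
fold, as M.~Heusener and R.~Weidmann~\cite{hw} do.

\begin{prop}\label{prop:pi}
For every basis $\CB$ there is a map $\pi:V\to\FN$ such that
$\pi(*)=1$, $z=\pi(z)\pi(z\inv)\inv$ for all $z\in\CB^{\pm1}$, and
\[
|\pi(x)\inv\pi(y)|\leq R_{W(\CB)}(x,y)\qquad\text{for all }x,y\in V.
\]
\end{prop}
\begin{proof}
We use induction on $n(\CB)$ and write $W=W(\CB)$. If $n(\CB)=N$, then
$\CB^{\pm1}=\CA^{\pm1}$ and $W$ is a star with centre $*$. For
distinct letters $x,y$ we have $R_W(x,*)=1$ and $R_W(x,y)=2$. Take
$\pi(a)=a$ and $\pi(a\inv)=1$ for $a\in\CA$.

Suppose that $n(\CB)>N$. Consider the subdivided based rose whose
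petals spell the elements of $\CA$ in the letters $\CB^{\pm1}$. It
maps to the rose of $\CB$ by a non-empty sequence of folds~\cite{sta}.
This map is an isomorphism on fundamental groups, so each fold
identifies two edges with the same origin, the same label and distinct
endpoints.

Let $\Theta$ be the graph just before the last fold. It has two
vertices, $o_X$ and $o_Y$. The two edges to be folded start at $o_Y$,
say, and have a common label, which we call $v\inv$. One of them is a
loop. The other, $e$, ends at $o_X$. Each letter $z\neq v^{\pm1}$
labels exactly one oriented edge of $\Theta$. Let $X$ consist of the
letters $z\neq v^{\pm1}$ whose edge starts at $o_X$, together with $*$
if the base point is $o_X$. Let $Y=V\smallsetminus X$, so that
$v^{\pm1}\in Y$.

Put $\epsilon=v$ on $X$, $\epsilon=1$ on $Y$, and
$\gamma(x)=\epsilon(x)\epsilon(*)\inv$. Collapsing $e$ gives a rose
whose petals represent a basis $\CB'$, with letters
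\[
z'=\gamma(z)\inv\,z\,\gamma(z\inv)\qquad(z\in\CB^{\pm1}).
\]
Note that $v'=v$. We identify the vertex set of $W'=W(\CB')$ with $V$
through $z\mapsto z'$.

The elements of $\CA$ are represented by reduced loops in $\Theta$,
and these loops cover $\Theta$. Their reduced words in $\CB'$ are
obtained by erasing the crossings of $e$. Hence $n(\CB')<n(\CB)$. Each
crossing of $e$ contributes to $W$ two edges $\{x,v\}$ and
$\{v\inv,y\}$, with $x\in X$ and $y\in Y$, and it contributes to $W'$
the edge $\{x,y\}$. The remaining edges are common to $W$ and $W'$,
and have both ends in $X$ or both in $Y$. Thus
Lemma~\ref{lem:reroute} applies with $\bar v=v\inv$.

Let $\pi'$ be the map given by induction for $\CB'$, and set
$\pi(x)=\gamma(x)\pi'(x)$. Then $\pi(*)=1$ and
$\pi(z)\pi(z\inv)\inv=\gamma(z)z'\gamma(z\inv)\inv=z$. If $x,y$ are
both in $X$ or both in $Y$, then
$\pi(x)\inv\pi(y)=\pi'(x)\inv\pi'(y)$, which has length at most
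$R_{W'}(x,y)\leq R_W(x,y)$. For $x\in X$,
\[
\pi(x)\inv\pi(v)=\pi'(x)\inv v\inv\pi'(v)=\pi'(x)\inv\pi'(v\inv),
\]
which has length at most $R_{W'}(x,v\inv)\leq R_W(x,v)$. For $x\in X$
and $y\in Y$ the triangle inequality now gives
$|\pi(x)\inv\pi(y)|\leq R_W(x,v)+R_W(v,y)=R_W(x,y)$.
\end{proof}

\subsection{Norm of the inverse}

\begin{thm}\label{thm:inverse}
Every automorphism $\phi$ of $\FN$ and its outer class $\Phi$ satisfy
\[
|\phi\inv|\leq2N\,|\phi|^{2N-1},\qquad
\|\Phi\inv\|\leq(2N)^{2N-1}\|\Phi\|^{2N-2},\qquad
\lambda_{\Phi\inv}\leq\lambda_\Phi^{\,2N-2}.
\]
\end{thm}
\begin{proof}
Apply Proposition~\ref{prop:pi} to $\CB=\phi\inv(\CA)$. Here
$n(\CB)=|\phi|$ and $\|g\|_\CB=\|\phi(g)\|$. By \eqref{eq:hadamard},
for $x,y\in\CB^{\pm1}$,
\[
|\pi(x)|\leq|\phi|^{2N-1},\qquad|\pi(x)\inv\pi(y)|\leq2N|\phi|^{2N-2}.
\]
The first bound gives $|z|\leq2|\phi|^{2N-1}$ for $z\in\CB$, hence the
first inequality.

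A cyclically reduced word $z_1\cdots z_k$ in $\CB^{\pm1}$ is conjugate
to the product of the $k$ elements $\pi(z_i\inv)\inv\pi(z_{i+1})$,
with indices modulo $k$. Therefore
$\|g\|\leq2N|\phi|^{2N-2}\|\phi(g)\|$ for all $g$. Choosing $\phi$
short gives the second inequality. The third follows by applying the
second to the powers of $\Phi$.
\end{proof}

\section{Tempered Trees}\label{sec:trees}

\subsection{The limit set}

Let $T\in\barcvn$ have dense orbits. We recall some facts from
\cite{ll,chl07,chl08,chl09}. The observers' topology on
$\overline T\cup\partial T$ is generated by the directions, that is,
the components of the complements of points. It is Hausdorff and
coarser than the metric topology. There is an equivariant map
$\CQ:\partial\FN\to\overline T\cup\partial T$ such that
$g_nP\to\CQ(X)$ in this topology whenever $P\in T$ and $g_n\to X$.

The \textbf{dual lamination} $L(T)$ is the set of lines
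$(X,Y)\in\partial^2\FN$ with $\CQ(X)=\CQ(Y)$. It is closed and
non-empty. The induced map $\CQ^2:L(T)\to\overline T$ is continuous
for the metric topology, and its image is the \textbf{limit set}
$\Omega$.

For a basis $\CB$, let $C_\CB$ be the compact open set of lines that
pass through the vertex $1$ of $T_\CB$. The set
$\Omega_\CA=\CQ^2(L(T)\cap C_\CA)$ is compact, and
$\Omega=\FN\Omega_\CA$. The \textbf{compact heart} $K_\CA$ is the
convex hull of $\Omega_\CA$.

We use bounded backtracking \cite[Lemma~3.1]{gjll} in the following
form. If $d(P,bP)\leq r$ for all $b\in\CB$, and $g$ lies between $h$
and $h'$ in $T_\CB$, then
\begin{equation}\label{eq:bbt}
d(gP,[hP,h'P])\leq Nr.
\end{equation}

\begin{lem}\label{lem:leaf}
If $d(P,bP)\leq r$ for all $b\in\CB$, then $d(gP,\CQ^2(Z))\leq Nr$ for
every leaf $Z\in L(T)\cap gC_\CB$.
\end{lem}
\begin{proof}
Otherwise choose $y$ strictly between $\CQ^2(Z)$ and $gP$ with
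$d(y,gP)>Nr$. Take vertices $h,h'$ of $Z$ far out towards its two
ends. Then $hP$ and $h'P$ lie in the direction at $y$ containing
$\CQ^2(Z)$. So does $[hP,h'P]$, which contradicts \eqref{eq:bbt}.
\end{proof}

\subsection{Currents and angles}

A \textbf{current} is an $\FN$-invariant and flip-invariant Radon
measure on $\partial^2\FN$. Each $g\neq1$ has a counting current
$\eta_g$, and the multiples of counting currents are dense. Kapovich
and Lustig \cite{kl09} constructed a continuous pairing
$\langle S,\mu\rangle$ between $\barcvn$ and currents. It is
homogeneous in each variable and satisfies
\[
\langle S,\eta_g\rangle=\|g\|_S,\qquad
\langle S\Phi,\mu\rangle=\langle S,\Phi\mu\rangle,\qquad
\langle T_\CB,\mu\rangle=\tfrac12\mu(C_\CB).
\]
Moreover $\langle T,\mu\rangle=0$ if and only if $\mu$ is supported in
$L(T)$ \cite[Theorem~1.1]{kl10}. Put $\|\mu\|=\langle T_\CA,\mu\rangle$.
The set $\{\|\mu\|\leq1\}$ is compact, and
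$|S|=\max_{\|\mu\|=1}\langle S,\mu\rangle$ is continuous in $S$.

We define the \textbf{angle} between two trees by
\[
\theta(S,S')=\inf_{g\neq1}\frac1{\|g\|}
\left(\frac{\|g\|_S}{|S|}+\frac{\|g\|_{S'}}{|S'|}\right)
=\min_{\|\mu\|=1}
\left(\frac{\langle S,\mu\rangle}{|S|}+\frac{\langle S',\mu\rangle}{|S'|}\right).
\]
This is a continuous function $\barCVN\times\barCVN\to[0,2]$. It is
positive exactly when no non-zero current pairs to zero with both
trees (compare \cite[Theorem~1.4]{kl10}). The trees are then called
\textbf{transverse}.

\subsection{Definition}\label{sec:tempered}

Let $T\in\barcvn$ and let $(\Phi_n)$ be a sequence in $\Out(\FN)$. Put
\[
t_n=\ln\|\Phi_n\inv\|,\qquad
\theta_n=\theta(T\Phi_n,T_\CA\Phi_n),\qquad r_n=|T\Phi_n|.
\]
The tree $T$ is \textbf{tempered along} $(\Phi_n)$ if
\[
t_n\to\infty,\qquad t_{n+1}/t_n\to1,\qquad t_n\theta_n\to\infty.
\]
It is \textbf{tempered} if such a sequence exists. In our examples
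$\theta_n$ will be bounded away from $0$.

\begin{lem}\label{lem:scale}
If $T$ is tempered along $(\Phi_n)$, then $\ln(1/r_n)\sim t_n$ and $T$
has dense orbits.
\end{lem}
\begin{proof}
The definition of $\theta_n$, applied to $g=\phi_n\inv(h)$, gives
\[
\theta_n\|\phi_n\inv(h)\|\leq\|h\|_T/r_n+\|h\|/\|\Phi_n\|.
\]
Together with \eqref{eq:submult} this yields
$\theta_ne^{t_n}-1\leq|T|/r_n\leq e^{t_n}$. Since $\theta_n\geq1/t_n$
for large $n$, the first claim follows.

Let $P_n$ be given by Lemma~\ref{lem:point}. By minimality, $T$ is the
union of the translates of the arcs $[P_n,bP_n]$, $b\in\phi_n(\CA)$.
Hence every orbit is $2r_n$-dense, for every $n$.
\end{proof}

\subsection{Covering and measure at one scale}

Let $T$ have dense orbits. The leaves in $L(T)\cap C_\CA$ form a
non-empty subshift, which carries an invariant probability measure. So
there is a current $\mu$ supported in $L(T)$ with $\mu(C_\CA)=1$. Let
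$\nu$ be the image under $\CQ^2$ of its restriction to $C_\CA$. This
is a probability measure on $\Omega_\CA$. Balls are closed and are
taken in $\overline T$.

\begin{prop}\label{prop:onescale}
Let $\Phi\in\Out(\FN)$, $r=|T\Phi|$ and
$\theta=\theta(T\Phi,T_\CA\Phi)$.
\begin{enumerate}
\item The set $\Omega_\CA$ is covered by at most $3N\|\Phi\|$ balls of
radius $Nr$.
\item If $\theta>0$, every ball of radius $r$ has $\nu$-measure at
most $e^{c/\theta}/\|\Phi\|$, where $c$ depends only on $N$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $M=\|\Phi\|$, let $\phi$ be a short representative and let
$\CB=\phi(\CA)$. Choose $P\in T$ with $d(P,bP)\leq r$ for $b\in\CB$.
Let $E$ be the set of inverses of the prefixes of the elements of
$\CB$, written in the basis $\CA$. It has at most $N(2M+1)\leq3NM$
elements, each of length at most $2M$. We claim that
\begin{equation}\label{eq:cover}
C_\CA\subseteq\bigcup_{g\in E}gC_\CB.
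\end{equation}
Indeed, take $Z\in C_\CA$. Replace each edge $[g,gb]$, $b\in\CB$, of
$Z$ in $T_\CB$ by the arc of $T_\CA$ with the same endpoints. The
resulting path joins the two ends of $Z$, so one of these arcs
contains $1$. For that arc, $g\inv$ is a prefix of $b$. Statement~1
follows from \eqref{eq:cover} and Lemma~\ref{lem:leaf}.

The definition of $\theta$ says that
\begin{equation}\label{eq:transverse}
\theta\,\|h\|_\CB\leq\frac{\|h\|_T}{r}+\frac{\|h\|}{M}
\qquad(h\in\FN).
\end{equation}
By density and continuity the same inequality holds for currents.
Since $\langle T,\mu\rangle=0$, we get $\mu(C_\CB)\leq1/(\theta M)$.

Fix $x\in\overline T$ and let $E_x=\{g\in E : d(gP,x)\leq(N+1)r\}$. By
\eqref{eq:cover} and Lemma~\ref{lem:leaf},
\[
\nu(B(x,r))\leq\sum_{g\in E_x}\mu(gC_\CB)\leq\frac{\#E_x}{\theta M}.
\]
Let $g\neq g'$ be in $E_x$ and put $h=g\inv g'$. As $N\geq2$, there is
a letter $z\in\CB^{\pm1}$ such that $hz$ is reduced and cyclically
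reduced in the basis $\CB$. We have $\|hz\|_T\leq(2N+3)r$ and
$\|hz\|\leq6M$. By \eqref{eq:transverse},
$|h|_\CB+1\leq(2N+9)/\theta$. Hence
$\#E_x\leq(2N)^{(2N+9)/\theta}$, and Statement~2 holds with
$c=1+(2N+9)\ln(2N)$.
\end{proof}

\subsection{Main Theorem}

The packing dimension of a set is the infimum, over its countable
coverings, of the supremum of the upper box dimensions of the pieces.
We use the mass distribution principle: a set has Hausdorff dimension
at least $s$ if it carries a probability measure giving mass at most
$\rho^s$ to all balls of small radius $\rho$.

\begin{thm}\label{thm:main}
If $T$ is tempered along $(\Phi_n)$, its limit set satisfies
\[
\hdim(\Omega)=\liminf_{n\to\infty}\frac{\ln\|\Phi_n\|}{\ln\|\Phi_n\inv\|},
\qquad
\pdim(\Omega)=\limsup_{n\to\infty}\frac{\ln\|\Phi_n\|}{\ln\|\Phi_n\inv\|}.
\]
Both numbers belong to $[\frac1{2N-2},\,2N-2]$.
\end{thm}
\begin{proof}
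Put $s_n=\ln\|\Phi_n\|$, and let $\underline\delta$ and
$\overline\delta$ be the lower and upper limits of $s_n/t_n$. They lie
in the stated interval by Theorem~\ref{thm:inverse}, applied to
$\Phi_n$ and to $\Phi_n\inv$. Since $\Omega$ is a countable union of
isometric copies of $\Omega_\CA$, it suffices to treat $\Omega_\CA$.

By Proposition~\ref{prop:onescale}, $\Omega_\CA$ is covered by at most
$3Ne^{s_n}$ balls of radius $Nr_n$. With Lemma~\ref{lem:scale} this
gives $\hdim(\Omega_\CA)\leq\underline\delta$. As $1/\theta_n=o(t_n)$,
we also have, uniformly in $x$,
\begin{equation}\label{eq:mass}
\nu(B(x,r_n))\leq e^{-s_n+o(t_n)}.
\end{equation}

For small $\rho>0$, let $n$ be the largest index with $r_n\geq\rho$.
Then $r_{n+1}<\rho\leq r_n$. As $\rho\to0$ we have $n\to\infty$ and
$\ln(1/\rho)\sim t_n\sim t_{n+1}$. By \eqref{eq:mass},
$\nu(B(x,\rho))\leq\rho^{\underline\delta-o(1)}$, so
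$\hdim(\Omega_\CA)\geq\underline\delta$. Moreover $3Ne^{s_{n+1}}$
balls of radius $N\rho$ suffice to cover $\Omega_\CA$. So its upper
box dimension, and hence its packing dimension, is at most
$\overline\delta$.

Finally, in any countable covering of $\Omega_\CA$ some piece has
positive outer $\nu$-measure. By \eqref{eq:mass}, at least
$e^{s_n-o(t_n)}$ balls of radius $r_n$ are needed to cover it. Thus
$\pdim(\Omega_\CA)\geq\overline\delta$.
\end{proof}

\subsection{Dimension of the compact heart}

\begin{cor}
If $T$ is tempered, then $\hdim(K_\CA)=\max\{1,\hdim(\Omega)\}$ and
$\pdim(K_\CA)=\max\{1,\pdim(\Omega)\}$.
\end{cor}
\begin{proof}
The interior of an arc of $\overline T$ lies in $T$, so
$\Omega_\CA\subseteq K_\CA\subseteq\Omega_\CA\cup T$. The tree $T$ is
a countable union of arcs. The heart contains an arc, because
$\Omega_\CA$ has positive dimension.
\end{proof}

\section{Examples}\label{sec:examples}

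From now on $N\geq3$.

\subsection{Repelling trees}

Let $\Phi$ be fully irreducible and non-geometric, or equivalently
fully irreducible and atoroidal~\cite{bh}. It fixes two points
$[T_\Phi]$ and $[T_{\Phi\inv}]$ of $\barCVN$. By \cite{ll},
$[S\Phi^n]\to[T_\Phi]$ uniformly on compact sets not containing
$[T_{\Phi\inv}]$. It also fixes two distinct projective currents
$[\mu_\Phi]$ and $[\mu_{\Phi\inv}]$, which we normalise to have norm
$1$. By \cite[Theorem~1.3]{kl10}, for $\mu\neq0$ and $S\in\barcvn$,
\begin{equation}\label{eq:unique}
\langle T_{\Phi\inv},\mu\rangle=0\iff[\mu]=[\mu_\Phi],\qquad
\langle S,\mu_\Phi\rangle=0\iff[S]=[T_{\Phi\inv}].
\end{equation}

Take $T=T_{\Phi\inv}$ and $\Phi_n=\Phi^n$. Then
$t_n\sim n\ln\lambda_{\Phi\inv}$, and $\theta_n$ tends to
$\theta(T_{\Phi\inv},T_\Phi)$, which is positive by \eqref{eq:unique}.
So $T$ is tempered, and Theorem~\ref{thm:main} gives the formula
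$\hdim(\Omega)=\ln\lambda_\Phi/\ln\lambda_{\Phi\inv}$ of \cite{cou}.

\subsection{Random trees}

The free factor graph is Gromov hyperbolic, and the elements of
$\Out(\FN)$ acting loxodromically on it are exactly the fully
irreducible ones~\cite{bf}. Two of them are \textbf{independent} if
they have no common fixed point in its boundary. They then have no
common fixed point in $\barCVN$ \cite{bfh}.

Let $\mathbf m$ be a probability measure on $\Out(\FN)$ with
$\int\ln\|\Psi\|\,d\mathbf m(\Psi)<\infty$. Assume that the semigroup
generated by its support contains two independent fully irreducible
elements, one of them non-geometric. By Theorem~\ref{thm:inverse}, the
image of $\mathbf m$ under inversion satisfies the same hypotheses.
Let $\omega=(\Psi_i)_{i\in\Z}$ be independent random elements with law
$\mathbf m$, and put $\Phi_n=\Psi_1\cdots\Psi_n$. We use three known
facts.

\begin{enumerate}
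\item[(a)] Almost surely $[T_\CA\Phi_n\inv]$ converges to a point
$[T_\omega]$, whose law has no atom. The tree $T_\omega$ is free and
arational, and it is determined up to scale by its dual lamination.
See \cite{hor,npr}, and \cite[\S2.5]{kmpt} for this statement.
\item[(b)] If $T$ is free and arational and $L(S)$ meets $L(T)$, then
$L(S)=L(T)$ \cite[Proposition~4.2 and Corollary~4.3]{br}.
\item[(c)] The \textbf{drifts}
$\chi^\pm=\lim\frac1n\ln\|\Phi_n^{\pm1}\|$ exist and are almost surely
constant, by Kingman's theorem. They are positive, because the walk
makes linear progress in the free factor graph~\cite{mt}, and the
projection of Outer Space to that graph is coarsely
Lipschitz~\cite{bf}.
\end{enumerate}

\begin{thm}\label{thm:random}
Almost surely $T_\omega$ is tempered, and its limit set has Hausdorff
and packing dimensions $\chi^+/\chi^-$. If $\mathbf m$ is symmetric,
these dimensions equal $1$.
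\end{thm}
\begin{proof}
Put $S_k(\omega)=T_\CA\Psi_{1-k}\cdots\Psi_0$. By (a), applied to the
inverted measure, $[S_k(\omega)]$ converges to some $[S_\omega]$. The
points $[S_\omega]$ and $[T_\omega]$ are independent and their laws
have no atom, so they are almost surely distinct. By (a) and (b) their
dual laminations are disjoint, so the two trees are transverse. By
continuity of the angle, there are $\epsilon>0$ and $k_0$ such that
the event
\[
G=\{\omega : \theta(T_\omega,S_k(\omega))\geq\epsilon
\text{ for all }k\geq k_0\}
\]
has positive probability.

Let $\sigma$ be the shift. By Birkhoff's theorem, the successive times
$n_j\geq k_0$ at which $\sigma^{n_j}\omega\in G$ almost surely satisfy
$n_{j+1}/n_j\to1$. We have $[T_\omega\Phi_n]=[T_{\sigma^n\omega}]$ and
$T_\CA\Phi_n=S_n(\sigma^n\omega)$. Hence $\theta_{n_j}\geq\epsilon$.
By (c), $T_\omega$ is tempered along $(\Phi_{n_j})$, and
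Theorem~\ref{thm:main} gives the dimensions. If $\mathbf m$ is
symmetric, $\Phi_n$ and $\Phi_n\inv$ have the same law, so
$\chi^+=\chi^-$.
\end{proof}

\subsection{A chain of twists}

We show that the exponents in Theorem~\ref{thm:inverse} are optimal.
The first $N-1$ twists below are transvections, whose effect is
visible in the abelianisation, as in the examples of \cite{lsv}. The
others act trivially on homology.

Put $c_j=a_j$ for $1\leq j\leq N$, and $c_{N+i}=a_1a_{i+1}$ for
$1\leq i\leq N-1$. Define automorphisms $D_1,\dots,D_{2N-1}$ by
\begin{align*}
D_j&:\ a_{j+1}\mapsto a_{j+1}c_j&&(1\leq j\leq N-1),\\
D_{N+i}&:\ a_k\mapsto c_{N+i}\,a_k\,c_{N+i}\inv\ \text{ for }k\leq i+1
&&(0\leq i\leq N-1),
\end{align*}
the other letters being fixed. The last one is inner. For
$p\geq q\geq2$ let
\[
\phi_{p,q}=D_1^p\circ D_2^q\circ\dots\circ D_{2N-1}^q .
\]

\begin{prop}\label{prop:twists}
Up to multiplicative constants depending only on $N$,
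\[
\|\Phi_{p,q}\inv\|\asymp|\phi_{p,q}\inv|\asymp p,\qquad
\|\Phi_{p,q}\|\asymp p\,q^{2N-3}.
\]
Moreover $|\phi_{p,q}|\geq p\,q^{2N-2}$.
\end{prop}
\begin{proof}
Write $\phi=\phi_{p,q}$. For $i\leq j$, the automorphism $D_j$ fixes
$c_i$ or conjugates it by $c_j$. Apply
$D_1^{-p},D_2^{-q},\dots,D_{2N-1}^{-q}$ to a letter, in this order. At
each stage we have a product of letters and of powers $c_i^k$, where
$|k|\leq p$ and $i$ is the index of a twist already applied. Each step
replaces a factor by at most three factors. Thus
$|\phi\inv(a)|\leq2\cdot3^{2N-1}p$ for $a\in\CA$. In the
abelianisation $\phi\inv(a_2)$ equals $a_2a_1^{-p}$, so
$\|\Phi\inv\|\geq p$. The upper bound on $\|\Phi\|$ follows from
submultiplicativity, since $D_{2N-1}$ is inner.

Let $\psi=D_1^pD_2^q\cdots D_{N-1}^q$. Then $\psi(a_2)=a_2a_1^p$, and
$\psi(a_{i+1})=a_{i+1}\psi(a_i)^q$ for $i\geq2$. So $\psi$ restricts
to an automorphism of $\langle a_1,\dots,a_{N-1}\rangle$, and
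$\psi(a_N)=a_Nw$ with $w$ in that subgroup and $|w|\geq pq^{N-2}$.
When $\psi$ is applied to a reduced word, or to a reduced cyclic word,
no letter $a_N^{\pm1}$ cancels. Each occurrence of $a_N^{\pm2}$
therefore contributes at least $pq^{N-2}$ to the length of the image.

Let $u_i=D_N^q\cdots D_{N+i}^q(a_1)$. Then
\[
u_0=a_N^qa_1a_N^{-q},\qquad
u_i=(u_{i-1}a_{i+1})^q\,u_{i-1}\,(u_{i-1}a_{i+1})^{-q}.
\]
For $1\leq i\leq N-2$ the letter $a_{i+1}$ does not occur in
$u_{i-1}$, so no cancellation takes place. Hence
$u_{N-2}=a_N^q\,u\,a_N^{-q}$, where $u$ begins and ends with
$a_1^{\pm1}$ and contains $2(2q+1)^{N-2}-2$ blocks $a_N^{\pm q}$. As
$N\geq3$, the word $u$ has at least $q^{N-1}$ occurrences of
$a_N^{\pm2}$.

Now $\phi(a_1a_N)$ is conjugate to $\psi(ua_N)$, and $ua_N$ is
cyclically reduced. So $\|\phi(a_1a_N)\|\geq pq^{2N-3}$. Finally
$\phi(a_1)=\psi(u_{N-1})$, and the word
\[
u_{N-1}=a_N^q\,(ua_N)^q\,u\,(ua_N)^{-q}\,a_N^{-q}
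\]
is reduced. So $|\phi(a_1)|\geq pq^{2N-2}$.
\end{proof}

\subsection{Trees of prescribed dimension}

To pass from norms to expansion factors we make a bounded correction.
The idea is that of H.~Abels, G.~Margulis and G.~Soifer~\cite{ams} for
linear groups.

\begin{lem}\label{lem:pingpong}
Let $(\Phi_k)$ be a sequence in $\Out(\FN)$. After passing to a
subsequence, there are $\Psi,\Psi'\in\Out(\FN)$, a number $\epsilon>0$
and compact sets $U_+,U_-\subseteq\barCVN$ containing $[T_\CA]$ such
that, with $G_k=\Psi\Phi_k\Psi'$:
\begin{enumerate}
\item $\theta\geq\epsilon$ on $U_-\times U_+$;
\item if $[S]\in U_\pm$, then $[SG_k^{\pm1}]\in U_\pm$ and
$|SG_k^{\pm1}|\geq\epsilon\,\|\Phi_k^{\pm1}\|\,|S|$;
\item each $G_k$ is fully irreducible.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Sigma$ be a set of seven pairwise independent conjugates of a
non-geometric fully irreducible element. Their fourteen fixed trees
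are projectively distinct. By \eqref{eq:unique}, so are their fourteen
fixed currents. We shall take $G_k=\beta^m\Phi_k\alpha^m$, with
$\alpha,\beta\in\Sigma$ and $m$ large.

\emph{Good pairs.} By compactness we may assume that the limits
\[
S_\infty=\lim\frac{T_\CA\Phi_k}{\|\Phi_k\|}\in\barcvn,\qquad
\xi_\alpha=\lim\frac{\Phi_k\mu_\alpha}{\|\Phi_k\|},\qquad
\xi'_\beta=\lim\frac{\Phi_k\inv\mu_{\beta\inv}}{\|\Phi_k\inv\|}
\]
exist, as well as $\lim T_\CA\Phi_k\inv/\|\Phi_k\inv\|$. Call
$(\alpha,\beta)\in\Sigma^2$ good if
\[
\langle T_\beta,\xi_\alpha\rangle>0\quad\text{and}\quad
\langle T_{\alpha\inv},\xi'_\beta\rangle>0.
\]
By \eqref{eq:unique},
$\|\xi_\alpha\|=\langle S_\infty,\mu_\alpha\rangle$ vanishes for at
most one $\alpha$. If $\xi_\alpha\neq0$, then
$\langle T_\beta,\xi_\alpha\rangle$ vanishes for at most one $\beta$.
So the first condition excludes at most $13$ pairs, and likewise the
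second. At least $23$ pairs are good.

\emph{Properties 1 and 2 hold for every good pair, for large $m$.} The
trees $T_{\beta\inv}$ and $T_\alpha$ are transverse by
\eqref{eq:unique}, and $T_\CA$ is transverse to every tree. Let $U_+$
be the union of $\{[T_\CA]\}$ and a small compact neighbourhood of
$[T_\alpha]$. Define $U_-$ in the same way from $[T_{\beta\inv}]$.
Then Property~1 holds, $[T_{\beta\inv}]\notin U_+$ and
$[T_\alpha]\notin U_-$.

By continuity of the pairing, there are a neighbourhood $O$ of
$[T_\beta]$ and $\epsilon_1>0$ such that, for $[S]\in O$ and large $k$,
\[
|S\Phi_k|\geq\langle S\Phi_k,\mu_\alpha\rangle
=\langle S,\Phi_k\mu_\alpha\rangle
\geq\epsilon_1|S|\,\|\Phi_k\|\geq\epsilon_1|S\Phi_k|.
\]
Thus $[S\Phi_k]$ lies in the compact set
$K=\{[S'] : \langle S',\mu_\alpha\rangle\geq\epsilon_1|S'|\}$, which
does not contain $[T_{\alpha\inv}]$. For large $m$ we have
$U_+\beta^m\subseteq O$ and $K\alpha^m\subseteq U_+$. With
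\eqref{eq:submult} this proves Property~2 for $G_k$, with $\epsilon$
depending on $m$ but not on $k$. The same argument applies to
$G_k\inv=\alpha^{-m}\Phi_k\inv\beta^{-m}$.

\emph{Property 3 holds for some good pair.} Let $\delta_0$ be a
four-point hyperbolicity constant of the free factor graph, and take
Gromov products at a base point $o$. By independence there is $C$ such
that $(\gamma^mo\,|\,\gamma'^mo)\leq C$ for all $m\geq0$ and all
distinct $\gamma,\gamma'\in\Sigma^{\pm1}$. Fix $m$ large enough for
the previous step, for all good pairs, and such that
$d(o,\gamma^mo)>3C+7\delta_0$ for all $\gamma\in\Sigma$.

For any point $y$, at most one $\gamma\in\Sigma^{\pm1}$ satisfies
$(\gamma^mo\,|\,y)>C+\delta_0$. So for each $k$, all but at most $14$
pairs satisfy
\[
(\beta^{-m}o\,|\,\Phi_k\alpha^mo)\leq C+\delta_0,\qquad
(\alpha^mo\,|\,\Phi_k\inv\beta^{-m}o)\leq C+\delta_0.
\]
After passing to a subsequence, one good pair satisfies them for all
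$k$. For this pair both $(G_ko\,|\,\beta^mo)$ and
$(G_k\inv o\,|\,\alpha^{-m}o)$ exceed $2C+6\delta_0$. Since
$(\beta^mo\,|\,\alpha^{-m}o)\leq C$, two uses of the four-point
inequality give $(G_ko\,|\,G_k\inv o)\leq C+2\delta_0$. Also
$d(o,G_ko)>2C+6\delta_0$. Hence $d(o,G_k^2o)>d(o,G_ko)+2\delta_0$.
This inequality implies that $G_k$ is loxodromic
\cite[Chapter~9]{cdp}, so it is fully irreducible.
\end{proof}

\begin{thm}\label{thm:range}
Let $N\geq3$ and $I_N=[\frac1{2N-2},\,2N-2]$. The Hausdorff dimensions
of the limit sets of the repelling trees of fully irreducible outer
automorphisms form a dense subset of $I_N$. Those of tempered trees
form the whole of $I_N$.
\end{thm}
\begin{proof}
All these dimensions lie in $I_N$, by Theorem~\ref{thm:main} and, for
repelling trees, by Coulbois's formula and Theorem~\ref{thm:inverse}.

Fix $\delta\in I_N$. There is a sequence $(\Phi_k)$ with
$\|\Phi_k^{\pm1}\|\to\infty$ and
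$\ln\|\Phi_k\|/\ln\|\Phi_k\inv\|\to\delta$. For $\delta\geq1$, use
Proposition~\ref{prop:twists} with $p=k$ and
$q=\max\{2,\lfloor k^{(\delta-1)/(2N-3)}\rfloor\}$. For $\delta<1$,
invert the sequence obtained for $1/\delta$.

Apply Lemma~\ref{lem:pingpong}. Iterating Property~2 from $S=T_\CA$
gives
\[
\epsilon\|\Phi_k^{\pm1}\|\leq\lambda_{G_k^{\pm1}}
\leq\|G_k^{\pm1}\|\leq C\|\Phi_k^{\pm1}\|,
\]
with $C$ independent of $k$. So
$\ln\lambda_{G_k}/\ln\lambda_{G_k\inv}\to\delta$, which proves
density.

Now let $k(n)\to\infty$ so slowly that $H_n=G_{k(n)}$ satisfies
$\ln\|H_n^{\pm1}\|=o(n)$. Put $\Pi_n=H_1\cdots H_n$. By Property~2 and
submultiplicativity,
\[
\ln\|\Pi_n^{\pm1}\|=\sum_{i\leq n}\ln\|\Phi_{k(i)}^{\pm1}\|+O(n),
\]
and both sums grow faster than linearly. Hence $t_n=\ln\|\Pi_n\inv\|$
satisfies $t_n\to\infty$, $t_{n+1}/t_n\to1$ and
$\ln\|\Pi_n\|/t_n\to\delta$.

Let $[T]$ be an accumulation point of $[T_\CA\Pi_j\inv]$. For $j>n$,
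\[
[T_\CA\Pi_j\inv\Pi_n]=[T_\CA H_j\inv\cdots H_{n+1}\inv]\in U_-.
\]
So $[T\Pi_n]\in U_-$, while $[T_\CA\Pi_n]\in U_+$. By Property~1, $T$
is tempered along $(\Pi_n)$. By Theorem~\ref{thm:main} its limit set
has dimension $\delta$.
\end{proof}

\subsection{A limit set of infinite dimension}

\begin{thm}\label{thm:infinite}
For every $N\geq3$ there is a tree $T\in\barcvn$ with dense orbits
such that $\Omega_\CA$, and hence $\Omega$ and $K_\CA$, have infinite
Hausdorff dimension.
\end{thm}
\begin{proof}
\emph{The tree.} Choose integers with $m_0\geq2N+16$ and
$m_{n+1}\geq\prod_{k\leq n}(m_k+2)^{n+1}$. Let
$\{y_0,\dots,y_{N-1}\}=\CA$, and define $y_{n+N}$ by
\[
y_n=w_n\,y_{n+N},\qquad w_n=y_{n+N-1}^{\,m_{n+1}}\;y_{n+1}^{\,m_n}.
\]
Each $\CB_n=\{y_n,\dots,y_{n+N-1}\}$ is a basis. The equations
\[
\ell_n=m_{n+1}\ell_{n+N-1}+m_n\ell_{n+1}+\ell_{n+N}\qquad(n\geq0)
\]
have a non-zero, non-negative solution, since a nested intersection of
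simplices is non-empty. If one $\ell_n$ vanished, all would. So they
are positive, and we normalise $\ell_0=1$. The sequence decreases, and
\begin{equation}\label{eq:lengths}
m_n\ell_{n+1}\leq\ell_n\leq(m_n+2)\ell_{n+1},\qquad
\sum_{k>n}\ell_k\leq\ell_n/8.
\end{equation}

Let $T_n$ be $T_{\CB_n}$ with length $\ell_j$ on the edges labelled
$y_j$. The natural map $T_n\to T_{n+1}$ is $1$-Lipschitz, and it is
isometric on paths spelling positive words. The distances
$d_{T_n}(g,h)$ therefore decrease to the distances $d(gP,hP)$ in an
$\R$-tree $T$ spanned by the orbit of a point $P$. A positive word in
$\CB_n$ moves $P$ by its length in $T_n$. In particular $P$ is on the
axis of $y_0$, so $T$ is minimal and $T=\lim T_n\in\barcvn$. The basis
$\CB_n$ moves $P$ by at most $\ell_n$, so orbits are dense, as in
Lemma~\ref{lem:scale}.

\emph{A Cantor set.} Call a suffix of $w_n$ long if it is
$y_{n+N-1}^{\,j}y_{n+1}^{\,m_n}$ with $1\leq j\leq m_{n+1}$. Let
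$\sigma$ be this suffix and let $\sigma'$ be any other suffix,
possibly empty. In $T_{n+1}$ the vertex $y_{n+N-1}^{\,j}$ lies between
$\sigma'$ and $\sigma$. By \eqref{eq:bbt},
\[
d(\sigma P,\sigma'P)\geq(m_n-N)\ell_{n+1}\geq\ell_n/2.
\]
Every suffix of $w_k$ moves $P$ by at most $\ell_k$. Now let
$\sigma_k$ be a long suffix and $\sigma'_k$ any suffix of $w_k$, for
each $k$. If the two sequences first differ at the index $n$, then by
\eqref{eq:lengths}
\begin{equation}\label{eq:separation}
d(\sigma_0\cdots\sigma_kP,\ \sigma'_0\cdots\sigma'_kP)\geq\ell_n/4
\qquad(k\geq n).
\end{equation}

For each sequence of long suffixes put
$g_n=\sigma_0\cdots\sigma_{n-1}$ and $x=\lim g_nP\in\overline T$. Let
$Z$ be the set of these points. Choosing the $\sigma_k$ uniformly and
independently defines a probability measure on $Z$. Let
$\ell_{n+1}/8\leq\rho<\ell_n/8$. By \eqref{eq:separation}, all points
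of $Z$ in a ball of radius $\rho$ have the same $\sigma_n$. So the
ball has mass at most
\[
1/m_{n+1}\leq\ell_{n+1}^{\,n+1}\leq(8\rho)^{n+1}.
\]
Hence $\hdim(Z)=\infty$.

\emph{The set $Z$ lies in $\Omega_\CA$.} Fix $(\sigma_k)$ as above,
and let $e_n$ be the edge $[g_n,g_ny_{n+N-1}]$ of $T_n$. Expand each
edge of $T_{k+1}$ into a reduced path of $T_k$ with the same
endpoints. An edge labelled $y_{k+N}$ becomes the path spelling
$w_k\inv y_k$, and the other edges are unchanged. Iterating, without
cancellation, we expand $e_n$ into a path of $T_0$. We claim that this
path crosses $e_0$ exactly once.

A crossing is a chain of edges $e'_0=e_0,e'_1,\dots,e'_n=e_n$ in which
$e'_k$ occurs in the expansion of $e'_{k+1}$. The chain $(e_k)$ is
one, because $\sigma_k$ begins with $y_{k+N-1}$. For any chain, let
$g'_k$ be the origin of $e'_k$ with its positive orientation. Then
$g'_{k+1}=g'_k\sigma'_k$ for a suffix $\sigma'_k$ of $w_k$, which is
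non-empty exactly when $e'_{k+1}$ is labelled $y_{k+N}$. Since
$g'_n=g_n$, inequality \eqref{eq:separation} forces
$\sigma'_k=\sigma_k$ for all $k<n$. So $e'_k=e_k$, which proves the
claim.

Thus $g_n$ and $g_ny_{n+N-1}$ lie on opposite sides of $e_0$ in
$T_\CA$. Each of these two sequences consists of distinct elements,
since they are positive words whose displacement of $P$ strictly
increases. Along a subsequence they converge to points
$X,Y\in\partial\FN$ on opposite sides of $e_0$. Both $g_nP$ and
$g_ny_{n+N-1}P$ converge to $x$, so $\CQ(X)=\CQ(Y)=x$. Hence
$(X,Y)\in L(T)\cap C_\CA$ and $x\in\Omega_\CA$.
\end{proof}

\end{document}
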